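\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\eps{\varepsilon}
\def\Ys{Y^{\#\Theta}_{p_0}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title[Uniqueness for $2$D Euler via mollification]{Uniqueness for $2$D Euler in sharp Yudovich spaces via mollification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Dom\'inguez and Milman on uniqueness for the $2$D Euler equations with vorticity in a sharp Yudovich space. An Osgood modulus of continuity for one velocity turns out to be enough to close the energy estimate: it suffices to mollify that velocity at a scale equal to the distance between the two solutions. The proof uses no interpolation spaces, no BMO estimates for singular integrals and no particle trajectories. It covers the torus and the plane, where we assume neither finite energy nor bounded velocity.
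\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Uniqueness of Euler flows}

Let $\Omega$ be $\R^2$ or $\T^2=\R^2/\mathbb Z^2$, and let $k$ be the Biot--Savart kernel of $\Omega$. The vorticity $\omega$ and the velocity $v$ of an ideal incompressible fluid in $\Omega$ obey
\begin{equation}\label{euler}
\omega_t+\dv(v\omega)=0,\qquad v=k*\omega,\qquad \omega(0,\cdot)=\omega_0 .
\end{equation}
By the Calder\'on--Zygmund inequality, for each fixed $s\in(2,\infty)$ we have\footnote{Functions on $\T^2$ are regarded as periodic functions on $\R^2$, and periodic vorticities have mean zero.}
\begin{equation}\label{BS}
\dv v=0,\qquad \curl v=\omega,\qquad \|\nabla v\|_{L^s(\Omega)}\le C_s\|\omega\|_{L^s(\Omega)} .
\end{equation}
A \emph{weak solution} is a function $\omega\in L^\infty_t L^s_x$ such that $v=k*\omega$ is locally integrable on $[0,\infty)\times\Omega$ and \eqref{euler} holds in the sense of distributions.\footnote{On $\R^2$, the existence of $k*\omega$ is part of this requirement. The integral may converge absolutely or as a principal value. We only use \eqref{BS} and the fact that convolution commutes with translations. See Remark \ref{RemFrame} for another interpretation.}

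Yudovich proved uniqueness for bounded vorticity \cite{Y63}, and later for vorticities with $\|\omega\|_{L^p}\lesssim\Theta(p)$ \cite{Y95}. Here $\Theta:(1,\infty)\to(0,\infty)$ is a \emph{growth function}, that is, it is non-decreasing and doubling. It is required to satisfy the Osgood condition
\begin{equation}\label{osg}
\int_0^1\frac{dr}{r\,y_{\Theta_1}(1/r)}=\infty,
\qquad\text{where}\qquad
y_{\Theta_1}(r):=\inf_{p>p_0}\,p\,\Theta(p)\,r^{1/p}.
\end{equation}
This allows $\Theta(p)\approx\log p$, but it excludes the singularity $\log|x|$. Vishik \cite{V99} reached such singularities by Littlewood--Paley methods, and Azzam and Bedrossian \cite{AzB} treated BMO by an energy method. In the opposite direction, non-uniqueness in $L^1\cap L^p$ without forcing has recently been announced (cf. \cite{Coi,HQSZ}).

Dom\'inguez and Milman \cite{DM} introduced a scale that contains both Yudovich's classes and BMO. It is built on the local sharp maximal function\footnote{As usual, $f^*$ is the non-increasing rearrangement of $f$. Squares have sides parallel to the axes, and on $\T^2$ their side length is at most $1$. The small fixed fraction $\alpha|Q|$ of $|Q|$ is written $|Q|/\alpha$ in \cite{DM}.}
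\begin{equation}\label{Msharp}
M^\#f(x):=\sup_{Q\ni x}\,\inf_{c\in\R}\,\big((f-c)\chi_Q\big)^*(\alpha|Q|),\qquad 0<\alpha\le\tfrac1{16}.
\end{equation}

\begin{definition}[Sharp Yudovich spaces]\label{DefY}
The space $\Ys(\Omega)$ consists of the functions $f$ for which
\[
\|f\|_{\Ys}:=\sup_{p>p_0}\frac{\|M^\#f\|_{L^p(\Omega)}}{\Theta(p)}<\infty .
\]
This quantity ignores additive constants. On $\R^2$ we take the representative that lies in $L^p$, $p>p_0$ (cf. Section \ref{SecOsc}), and on $\T^2$ the one with mean zero.
\end{definition}

Our purpose is to give a simple proof of their main result, \cite[Theorem 1.1]{DM}.

\begin{theorem}[Dom\'inguez--Milman]\label{ThmMain}
Let $\Omega=\R^2$ or $\T^2$, let $p_0\in(2,\infty)$, and let $\Theta$ be a growth function satisfying \eqref{osg}. For a given $\omega_0$, there is at most one weak solution of \eqref{euler} with
\[
\omega\in L^\infty([0,\infty);\Ys(\Omega)).
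\]
\end{theorem}

\subsection{An approach via mollification}

We divide Theorem \ref{ThmMain} into two independent statements. The first is an a priori Biot--Savart estimate, and it is the only place where the space $\Ys$ matters.\footnote{We write $A\lesssim B$ for $A\le CB$. The constant $C$ never depends on the variable exponent $p$, on the mollification scale, or on time.}

\begin{theorem}\label{ThmMod}
Let $p_0\in(2,\infty)$, $\omega\in\Ys(\Omega)$ and $v=k*\omega$. If $0<|x-y|\le1$, then
\begin{equation}\label{muTheta}
|v(x)-v(y)|\lesssim\|\omega\|_{\Ys}\,\mu_\Theta(|x-y|),
\qquad
\mu_\Theta(r):=\inf_{p>p_0}p\,\Theta(p)\,r^{1-2/p}.
\end{equation}
\end{theorem}

The second says that such a modulus is all that uniqueness requires, and that only one of the two solutions needs to have it. We call $\mu:(0,1]\to(0,\infty)$ an \emph{Osgood modulus} if it is continuous and non-decreasing, $\mu(r)\gtrsim r$, and $\int_0^1dr/\mu(r)=\infty$.

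\begin{theorem}\label{ThmOsg}
Let $s\in(2,\infty)$, and let $\omega_1,\omega_2\in L^\infty([0,T];L^s(\Omega))$ be weak solutions of \eqref{euler} with the same initial value. Suppose that, for some Osgood modulus $\mu$ and a.e. $t$,
\begin{equation}\label{hypmod}
|v_1(t,x)-v_1(t,y)|\lesssim\mu(|x-y|),\qquad 0<|x-y|\le1 .
\end{equation}
Then $\omega_1=\omega_2$.
\end{theorem}

The energy method asks for a bound on $\int(u\cdot\nabla v_1)\cdot u$, where $u$ is the difference of the velocities. We split $v_1$ into its mollification at scale $\eps$ and a remainder. The mollification has gradient $O(\mu(\eps)/\eps)$. The remainder has size $O(\mu(\eps))$, and its derivative can be moved onto $u$. The choice $\eps=\|u\|_{L^2}$ then gives
\[
\frac{d}{dt}\|u\|_{L^2}\lesssim\mu(\|u\|_{L^2}),
\]
which forces $u=0$.

\subsection{Comparison with earlier proofs}

Both proofs in \cite{DM} rest on the estimate $\|\nabla v\|_{L^p}\lesssim p\,\|M^\#\omega\|_{L^p}$, with its exact dependence on $p$. This estimate is assembled from four ingredients:
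\begin{itemize}
\item the $K$-functional of the pair $(L^{p_0},\mathrm{BMO})$;
\item an identification of its interpolation spaces that is uniform in $p$;
\item the boundedness of singular integrals on BMO;
\item the Fefferman--Stein inequality with a constant linear in $p$.
\end{itemize}
We need neither the estimate nor these ingredients. The classical inequalities that we quote (cf. Appendix \ref{AppTools}) are used at fixed exponents, with no information on their constants. The factor $p$ in \eqref{muTheta} comes from the integral $\int_\eps^1r^{-1-2/p}\,dr$.

The closest recent work is that of In, Kim, Kim and Lee \cite{IKKL}. They prove uniqueness for a family of active scalars that lie in $L^1(\R^2)$ and have controlled mean oscillation. Their argument is Lagrangian, like those of \cite{CS,DL} for Yudovich's classes. Besides a modulus of continuity for the velocities, it uses the flow maps, the representation theorem of Ambrosio and Bernard \cite{AmB}, and a stability estimate for the Biot--Savart operator under measure-preserving rearrangements. For the Euler equations, Theorem \ref{ThmOsg} makes everything after the modulus unnecessary.

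There is one further point on the plane. A vorticity in $\Ys(\R^2)$ need not be integrable, and its velocity may grow at infinity. The proofs in \cite{DM} treat the velocities as bounded and the energy of their difference as finite. We avoid these assumptions by means of a weight. Section \ref{SecPlane} serves only this purpose.

Several ideas below are borrowed. Lemma \ref{LemOsc} is due to Str\"omberg \cite{Str} and Jawerth and Torchinsky \cite{JT}, and the stopping-time proof that we include follows Lerner \cite{Le}. Theorem \ref{ThmMod} is a form of \cite[Theorem 1.2]{DM} and of \cite[Proposition 1]{IKKL}, and summing mean oscillations over scales goes back to Spanne \cite{Sp}. Separating low and high frequencies in a uniqueness estimate is familiar from \cite{V99,OT,CoK}, and a version based on Besov duality appears in \cite[Section 3]{DM}. What we add is that this separation, made at the scale $\|u\|_{L^2}$, uses nothing about $v_1$ beyond \eqref{hypmod}. For Eulerian methods with growing velocities and bounded vorticity, see Cobb and Koch \cite{CK}.

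\subsection{Summary and road map}

The proof has three steps.

\vspace{1mm}
\textbf{Step 1:} Bound the mean oscillation of $\omega$ on squares (Section \ref{SecOsc}).

\vspace{1mm}
\textbf{Step 2:} Integrate this bound over scales to obtain the modulus of $v$ (Section \ref{SecMod}).

\vspace{1mm}
\textbf{Step 3:} Mollify $v_1$ in the energy inequality (Section \ref{SecUniq}).

\vspace{1mm}
\noindent The classical background is collected in Appendix \ref{App}.

\section{The spaces $\Ys$}

\subsection{Oscillation on squares}\label{SecOsc}

We need one standard property of $M^\#$. A complete proof is given in Appendix \ref{AppOsc}.

\begin{lemma}\label{LemOsc}
Let $f$ be measurable and finite a.e. For every square $Q$ there is a constant $c_Q$ such that, for $1\le s<\infty$,
\[
\|f-c_Q\|_{L^s(Q)}\le C_s\|M^\#f\|_{L^s(Q)} .
\]
\end{lemma}

We use the lemma for two exponents. First, take $s=1$ and let $Q$ have side $r$. H\"older's inequality gives
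\begin{equation}\label{osc}
\frac1{r^2}\int_Q|f-c_Q|\lesssim r^{-2/p}\|M^\#f\|_{L^p(\Omega)}\le\Theta(p)\,r^{-2/p}\,\|f\|_{\Ys},\qquad p>p_0 .
\end{equation}
Second, take a fixed $s>p_0$, say $s=2p_0$. Then
\begin{equation}\label{Ls}
\|f\|_{L^s(\Omega)}\lesssim\|f\|_{\Ys}.
\end{equation}
Indeed, on $\T^2$ choose $Q=[0,1)^2$ and use that $f$ has mean zero. On $\R^2$ choose $Q_j=[-2^j,2^j)^2$. The lemma gives $|c_{Q_{j+1}}-c_{Q_j}|\lesssim 2^{-2j/s}\|M^\#f\|_{L^s}$, so $c_{Q_j}$ converges to some $c$. By Fatou's lemma, $\|f-c\|_{L^s}\lesssim\|M^\#f\|_{L^s}$. The normalization in Definition \ref{DefY} means that $c=0$.

\subsection{Proof of Theorem \ref{ThmMod}}\label{SecMod}

Assume that $\|\omega\|_{\Ys}\le1$, and let $p>p_0$. Fix a radial function $\phi\in C_c^\infty(B(0,\frac12))$ with $\phi\ge0$ and $\int\phi=1$. Put
\[
\phi_r:=r^{-2}\phi(\cdot/r),\qquad v^r:=\phi_r*v .
\]
Since $\phi$ is radial, $x\phi(x)=\nabla\eta(x)$ for some $\eta\in C_c^\infty(B(0,\frac12))$. With $\eta_r:=r^{-2}\eta(\cdot/r)$, this gives $\partial_r\phi_r=-r\Delta\eta_r$. By \eqref{BS} we have $\Delta v=\nabla^\perp\omega$, and therefore
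\[
\partial_rv^r=-r\,(\nabla^\perp\eta_r)*\omega .
\]
The kernels $r\nabla\eta_r$ and $r^2\nabla^2\eta_r$ are $O(r^{-2})$, are supported in a square of side $r$, and have integral zero. We may thus subtract a constant from $\omega$ and apply \eqref{osc}:
\[
\|\partial_rv^r\|_{L^\infty}+r\,\|\partial_r\nabla v^r\|_{L^\infty}\lesssim\Theta(p)\,r^{-2/p},\qquad 0<r\le1 .
\]
At the scale $r=1$, \eqref{BS} and \eqref{Ls} give $\|\phi*\nabla v\|_{L^\infty}\lesssim\|\nabla v\|_{L^s}\lesssim1$. Integrating in $r$, and recalling that $p>p_0>2$, we obtain for $0<\eps\le1$
\begin{align*}
\|v-v^\eps\|_{L^\infty}&\lesssim\Theta(p)\int_0^\eps r^{-2/p}\,dr\lesssim\Theta(p)\,\eps^{1-2/p},\\
\|\nabla v^\eps\|_{L^\infty}&\lesssim1+\Theta(p)\int_\eps^1r^{-1-2/p}\,dr\lesssim p\,\Theta(p)\,\eps^{-2/p}.
\end{align*}
With $\eps=|x-y|$, it follows that
\[
|v(x)-v(y)|\le2\|v-v^\eps\|_{L^\infty}+\eps\|\nabla v^\eps\|_{L^\infty}\lesssim p\,\Theta(p)\,\eps^{1-2/p}.
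\]
The infimum over $p>p_0$ is \eqref{muTheta}. \qed

\section{Uniqueness of weak solutions}\label{SecUniq}

Let $\omega_1,\omega_2$ be as in Theorem \ref{ThmOsg}. Constants may now depend on $s$, on the norms of $\omega_i$ in $L^\infty_tL^s_x$, and on the constant in \eqref{hypmod}.

\subsection{The energy inequality}

On $\T^2$, set $\sigma:=1$ and $\xi_i:=0$. On $\R^2$, set $\sigma(x):=(1+|x|^2)^{-1}$, so that $\int\sigma^2=\pi$, and let $\xi_i$ solve
\begin{equation}\label{frame}
\xi_i'(t)=\frac1\pi\int_{\R^2}\sigma(x)^2\,v_i(t,x+\xi_i(t))\,dx,\qquad\xi_i(0)=0 .
\end{equation}
By \eqref{BS} and \eqref{morrey}, the right-hand side is well defined, uniformly Lipschitz in $\xi_i$, and integrable in $t$. Hence \eqref{frame} has an absolutely continuous solution on $[0,T]$. In both cases define
\begin{equation}\label{tilde}
\tilde\omega_i(t,x):=\omega_i(t,x+\xi_i(t)),\qquad\tilde v_i(t,x):=v_i(t,x+\xi_i(t))-\xi_i'(t).
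\end{equation}
Testing \eqref{euler} with functions $\zeta(t,x-\xi_i(t))$ shows that $\partial_t\tilde\omega_i+\dv(\tilde v_i\tilde\omega_i)=0$, with initial value $\omega_0$. The properties \eqref{BS} and \eqref{hypmod} are unchanged, and $\int_\Omega\sigma^2\tilde v_i=0$. Finally, put
\[
w:=\tilde v_1-\tilde v_2,\qquad u:=\sigma w,\qquad e(t):=\|u(t)\|_{L^2(\Omega)} .
\]

\begin{lemma}\label{LemEn}
We have $u\in L^\infty([0,T];H^1(\Omega))$. After modification on a null set of times, $e$ is Lipschitz, $e(0)=0$, and for a.e. $t$
\begin{equation}\label{energy}
e\,e'\le Ce^2-\int_\Omega(u\cdot\nabla\tilde v_1)\cdot u\,dx .
\end{equation}
\end{lemma}

\begin{proof}[Proof for $\Omega=\T^2$]
This is the classical energy identity. On either domain, let
\[
N:=\tilde v_1\cdot\nabla\tilde v_1-\tilde v_2\cdot\nabla\tilde v_2=w\cdot\nabla\tilde v_1+\tilde v_2\cdot\nabla w .
\]
Since $\curl(\tilde v_i\cdot\nabla\tilde v_i)=\dv(\tilde v_i\tilde\omega_i)$, the vorticity equations give
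\begin{equation}\label{curlfree}
\curl\Big(w(t)+\int_0^tN\,d\tau\Big)=0\qquad\text{for a.e. }t .
\end{equation}
On $\T^2$, the fields $\tilde v_i$ are bounded in $W^{1,s}\subset H^1\cap L^\infty$, so $N\in L^\infty_tL^2_x$. Let $\mathbb P$ be the orthogonal projection onto divergence-free fields of mean zero. By \eqref{curlfree}, $w(t)=-\int_0^t\mathbb PN\,d\tau$. Hence
\[
ee'=-\int N\cdot w=-\int(w\cdot\nabla\tilde v_1)\cdot w .\qedhere
\]
\end{proof}

The case $\Omega=\R^2$ is proved in Section \ref{SecPlane}.

\subsection{Proof of Theorem \ref{ThmOsg}}

Fix a time at which \eqref{hypmod} and \eqref{energy} hold and $0<e\le1$. Write $v=\tilde v_1(t)$ and $v^\eps=\phi_\eps*v$, with $\phi$ as in Section \ref{SecMod} and $0<\eps\le1$. Since $\int\phi=1$ and $\int\nabla\phi=0$, \eqref{hypmod} gives
\[
\|v-v^\eps\|_{L^\infty}\lesssim\mu(\eps),\qquad\|\nabla v^\eps\|_{L^\infty}\lesssim\frac{\mu(\eps)}\eps .
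\]
As $u\in H^1$, we have $u\otimes u\in W^{1,1}\cap L^{s'}$, and we may integrate by parts in the remainder:
\begin{align*}
\Big|\int(u\cdot\nabla v)\cdot u\Big|
&=\Big|\int(u\cdot\nabla v^\eps)\cdot u-\int(v-v^\eps)\cdot\dv(u\otimes u)\Big|\\
&\lesssim\frac{\mu(\eps)}\eps\,\|u\|_{L^2}^2+\mu(\eps)\,\|u\|_{L^2}\|\nabla u\|_{L^2}.
\end{align*}
Choose $\eps=e$. Since $\|\nabla u\|_{L^2}\lesssim1$ and $e\lesssim\mu(e)$, \eqref{energy} becomes
\[
e'\le C\mu(e)\qquad\text{a.e. on }\{0<e\le1\}.
\]
If $e$ did not vanish identically, there would be times $t_0<t_1$ with $e(t_0)=0$ and $0<e\le1$ on $(t_0,t_1]$. This would give
\[
\infty=\int_0^{e(t_1)}\frac{dr}{\mu(r)}\le C(t_1-t_0),
\]
which is absurd. Thus $\tilde v_1=\tilde v_2$ and $\tilde\omega_1=\tilde\omega_2$.

On $\T^2$ this is the desired conclusion. On $\R^2$, convolution commutes with translations, so
\[
v_1(t,\cdot+\xi_1)=k*\tilde\omega_1=k*\tilde\omega_2=v_2(t,\cdot+\xi_2).
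\]
By \eqref{frame}, $\xi_1'=\xi_2'$. Hence $\xi_1=\xi_2$ and $\omega_1=\omega_2$. \qed

\subsection{Proof of Theorem \ref{ThmMain}}

The function $\mu_\Theta$ is an infimum of increasing concave functions, so it is non-decreasing and continuous on $(0,\infty)$. For $r\le1$ it is at least $p_0\Theta(p_0)\,r$. Moreover $\mu_\Theta(r)=r\,y_{\Theta_1}(r^{-2})$, so the substitution $\rho=r^2$ and \eqref{osg} yield
\[
\int_0^1\frac{dr}{\mu_\Theta(r)}=\frac12\int_0^1\frac{d\rho}{\rho\,y_{\Theta_1}(1/\rho)}=\infty .
\]
Thus $\mu_\Theta$ is an Osgood modulus. Any two solutions as in the statement belong to $L^\infty_tL^{2p_0}_x$ by \eqref{Ls}, and they satisfy \eqref{hypmod} with $\mu=\mu_\Theta$ by Theorem \ref{ThmMod}. Theorem \ref{ThmOsg} shows that they coincide on every interval $[0,T]$. \qed

\subsection{Proof of Lemma \ref{LemEn} for $\Omega=\R^2$}\label{SecPlane}

The weight produces a pressure term, which we have to bound by $Ce^2$. Write $\langle x\rangle:=(1+|x|^2)^{1/2}$, and define $a\in(1,2)$ and $b\in(2,\infty)$ by
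\[
\frac1a=\frac12+\frac1s,\qquad\frac1b=\frac12-\frac1s .
\]
Note that $\langle x\rangle^{-1}\in L^b$. Set $F:=w\cdot\nabla(\tilde v_1+\tilde v_2)$. Then $\dv N=\dv F$, because both $\dv(\tilde v_2\cdot\nabla w)$ and $\dv(w\cdot\nabla\tilde v_2)$ equal $\dv\dv(w\otimes\tilde v_2)$.

From \eqref{morrey} and $\int\sigma^2\tilde v_i=0$ we get $|\tilde v_i(t,x)|\lesssim\langle x\rangle^{1-2/s}$. Together with $\nabla\tilde v_i\in L^\infty_tL^s_x$ and H\"older's inequality, this gives
\begin{equation}\label{bounds}
\|u\|_{H^1}+\|\sigma N\|_{L^2}+\|\sigma F\|_{L^2}\lesssim1,\qquad\|\sigma F\|_{L^a}\lesssim e .
\end{equation}

\vspace{1mm}
\textbf{The pressure.} Identify $\R^2$ with $\mathbb C$, and let $\mathcal C$ be the Cauchy transform (cf. \eqref{cauchy}). Write $F=g_0+z^2g_1$, where
\[
g_0:=F\chi_{\{|z|\le1\}},\qquad g_1:=z^{-2}F\chi_{\{|z|>1\}},
\]
so that $|g_0|+|g_1|\le2\sigma|F|$. Define
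\[
q:=-\tfrac12\operatorname{Re}\big(\mathcal Cg_0+z^2\,\mathcal Cg_1\big).
\]
The function in parentheses has $\partial_{\bar z}$-derivative $F$. Hence $\Delta q=-2\operatorname{Re}\partial_zF=-\dv N$. Furthermore,
\[
\sigma|q|\lesssim|\mathcal Cg_0|+|\mathcal Cg_1|,\qquad
\sigma|\nabla q|\lesssim|\nabla\mathcal Cg_0|+|\nabla\mathcal Cg_1|+\langle x\rangle^{-1}|\mathcal Cg_1| .
\]
By \eqref{cauchy} and \eqref{bounds}, it follows that
\begin{equation}\label{press}
\|\sigma q\|_{L^s}\lesssim e,\qquad\|\sigma\nabla q\|_{L^2}\lesssim1 .
\end{equation}

\vspace{1mm}
\textbf{The equation for $w$.} For a.e. $t$, the field
\[
h:=w(t)+\int_0^t(N+\nabla q)\,d\tau
\]
belongs to $\mathcal H:=L^2(\sigma^2dx)$. It is divergence free, and it is curl free by \eqref{curlfree}. Hence $h_1-ih_2$ is an entire function $\sum_na_nz^n$, and
\[
\sum_n|a_n|^2\int|z|^{2n}\sigma^2\,dx=\|h\|_{\mathcal H}^2<\infty .
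\]
The integrals with $n\ge1$ diverge, so $h$ is constant. Let $\Pi$ be the orthogonal projection of $\mathcal H$ onto the complement of the constant fields. Since $\int\sigma^2w=0$, we conclude that
\[
w(t)=-\int_0^t\Pi(N+\nabla q)\,d\tau .
\]

\vspace{1mm}
\textbf{The estimate.} The last integrand is bounded in $\mathcal H$. Therefore $e=\|w\|_{\mathcal H}$ is Lipschitz, $e(0)=0$, and
\[
ee'=-\int\sigma^2\,w\cdot(N+\nabla q)=-\int(u\cdot\nabla\tilde v_1)\cdot u-\int\sigma^2\dv B,
\]
where $B:=\frac12|w|^2\tilde v_2+qw$. By the growth bound on $\tilde v_2$ and \eqref{press},
\[
\int\frac{\sigma^2|B|}{\langle x\rangle}\lesssim\|u\|_{L^2}^2+\|\sigma q\|_{L^s}\|u\|_{L^2}\|\langle x\rangle^{-1}\|_{L^b}\lesssim e^2 .
\]
The finiteness of this integral allows us to integrate by parts, using a cutoff at radius $R\to\infty$. As $|\nabla\sigma^2|\le4\sigma^2/\langle x\rangle$, we obtain $|\int\sigma^2\dv B|\lesssim e^2$. This proves \eqref{energy}. \qed

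\begin{remark}\label{RemFrame}
On $\R^2$ one may replace the convolution in \eqref{euler} by the conditions \eqref{BS}, and compare solutions with $v_1(t)-v_2(t)\in L^2$ for a.e. $t$, as the energy method of \cite{DM} does. Our proof covers this setting too. Only \eqref{BS} was used to reach $\tilde v_1=\tilde v_2$, that is,
\[
\xi_1'-\xi_2'=\big[v_1(t,\cdot+\xi_1)-v_1(t,\cdot+\xi_2)\big]+(v_1-v_2)(t,\cdot+\xi_2).
\]
The left-hand side is constant in $x$, and the right-hand side lies in $L^s+L^2$. Hence $\xi_1=\xi_2$ once more.
\end{remark}

\appendix

\section{Classical tools}\label{App}

\subsection{Quoted inequalities}\label{AppTools}

Besides \eqref{BS} and the embedding $H^1\subset L^\rho$, $2\le\rho<\infty$, we have used two textbook facts (cf. \cite{St} and \cite[Chapter 4]{AIM}). Let $2<s<\infty$ and $1/a=1/2+1/s$. The first fact is Morrey's inequality,
\begin{equation}\label{morrey}
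|v(x)-v(y)|\le C_s\|\nabla v\|_{L^s(\Omega)}\,|x-y|^{1-2/s}.
\end{equation}
The second concerns the Cauchy transform $\mathcal Cg:=\frac1{\pi z}*g$ of a function $g\in L^a(\mathbb C)\cap L^2(\mathbb C)$:
\begin{equation}\label{cauchy}
\partial_{\bar z}\mathcal Cg=g,\qquad\|\mathcal Cg\|_{L^s}\le C_s\|g\|_{L^a},\qquad\|\nabla\mathcal Cg\|_{L^2}\le C\|g\|_{L^2}.
\end{equation}
These two bounds follow from the Hardy--Littlewood--Sobolev inequality and Plancherel's theorem, respectively.

\subsection{Proof of Lemma \ref{LemOsc}}\label{AppOsc}

For a square $R$, let $\lambda_R$ be the infimum over $c$ in \eqref{Msharp}. It is attained at some $c_R$, because the function being minimized is continuous and tends to infinity with $|c|$. Thus $\lambda_R\le M^\#f$ on $R$, and
\[
E_R:=\{x\in R:|f(x)-c_R|>\lambda_R\}\qquad\text{satisfies}\qquad|E_R|\le|R|/16 .
\]

Call \emph{children} of $R$ the maximal dyadic subsquares $R'$ of $R$ with $|E_R\cap R'|>|R'|/8$. They cover $E_R$ up to a null set, and their total measure is at most $8|E_R|\le|R|/2$. By maximality, $|E_R\cap R'|\le|R'|/2$. Hence some point of $R'$ lies outside $E_R\cup E_{R'}$, and so
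\[
|c_R-c_{R'}|\le\lambda_R+\lambda_{R'} .
\]

Let $\mathcal S$ consist of $Q$ and all its descendants. The $n$th generation below a square $R$ has measure at most $2^{-n}|R|$. So for a.e. $x\in Q$, the members of $\mathcal S$ containing $x$ form a finite chain $Q=R_0\supset\dots\supset R_m$, and $x\notin E_{R_m}$. Telescoping along this chain gives
\[
|f-c_Q|\le2\sum_{R\in\mathcal S}\lambda_R\chi_R=2\sum_{n\ge0}\sum_{R\in\mathcal S}\lambda_R\chi_{G_{R,n}}\qquad\text{a.e. on }Q,
\]
where $G_{R,n}$ is the set of points of $R$ whose chain ends exactly $n$ generations below $R$. For fixed $n$ these sets are pairwise disjoint, and $|G_{R,n}|\le2^{-n}|R|\le2^{1-n}|G_{R,0}|$. Consequently,
\[
\Big\|\sum_{R\in\mathcal S}\lambda_R\chi_{G_{R,n}}\Big\|_{L^s}^s\le2^{1-n}\sum_{R\in\mathcal S}\lambda_R^s\,|G_{R,0}|\le2^{1-n}\int_Q(M^\#f)^s .
\]
Taking $s$th roots and summing over $n$ proves the lemma. \qed

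\end{document}
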